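\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Vst}{V^{\mathrm{st}}}
\newcommand{\Vf}{V^{\mathrm{fair}}}
\newcommand{\Vu}{V^{\mathrm{univ}}}
\newcommand{\lag}{\mathsf{L}}
\newcommand{\lmin}{\underline{\ell}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nav}[1]{\|#1\|_{\mathrm{av}}}
\newcommand{\imb}{\operatorname{imb}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Fair Incentives in Fluctuating Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how a decision-maker should set retention rewards when revenue depends on a Markov state of the market, and all groups of agents must receive the same reward distribution on average. For time-invariant revenue, Freund and Hssaine showed that a static lottery is optimal. They left open whether a fair dynamic policy can do better when revenue fluctuates. We resolve this question. We first characterize the optimal fair profit, for agents with arbitrary memory. For memoryless agents and a non-degenerate static optimum, we then show that a fair dynamic policy wins when marginal revenue can be forecast one period ahead, and that it cannot win without such a forecast. We determine the gain to leading order in the size of the fluctuations. For a low/high market we obtain an explicit policy and a product formula for the price of fairness. Finally, we prove that a policy is fair to \emph{every} possible group if and only if its rewards form a normal sequence. Such policies can profit from surprises but not from seasons: their gain is at most a constant times the square root of the market's entropy rate.
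\end{abstract}

\section{Introduction}

The value of retaining a worker or a customer changes with the market. Two examples are typical:
\begin{itemize}
\item \textbf{Workforce retention}: a delivery platform values its couriers most during peaks in demand, and would like to raise bonuses as a peak approaches.
\item \textbf{Customer retention}: an advertising-funded service earns more per active user when advertising prices are high, and would like its loyalty rewards to follow those prices.
\end{itemize}
Varying rewards over time raises a fairness concern, even if everyone present in a period plays the same lottery. Groups differ in how long they stay and in how strongly they respond to rewards. They are therefore present in different proportions in generous and in lean periods, and receive different rewards on average.

\citet{FH} identified this effect. They proved that, when revenue is time-invariant, no policy that avoids it improves on a static lottery. In their Section 2.3 they ask what happens when revenue is governed by a state that is low or high: can a dynamic policy then beat a static one without violating fairness? The question matters because responding to the market is the usual reason to vary rewards. Our aim is to answer it, and to determine how much of the value of responding survives the fairness constraint.

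\subsection{Summary of contributions}

We add a finite-state Markov market to the model of \citet{FH}. Their definition of group fairness is kept, and is imposed on every sample path.

Our first contribution is an exact formula for the optimal fair profit in terms of unconstrained control problems, valid for agents with arbitrary memory (Theorem~\ref{thm:value}). It rests on a repair lemma: any policy can be made fair on every path, at a cost proportional to its average imbalance. A small response to the market produces a first-order gain but only a second-order imbalance. This yields a criterion for dynamic policies to win (Theorem~\ref{thm:criterion}). In a low/high market with a non-degenerate static optimum, \emph{a fair dynamic policy strictly beats every static one unless the market is i.i.d.}

Our second contribution is the size of this gain. For two rewards and fluctuations of size $\eps$, we find its leading coefficient for every market and every memoryless population (Theorem~\ref{thm:small}). For a low/high market with autocorrelation $\phi$, an explicit fair policy keeps the fraction
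\[
\frac{F_\infty}{1-\phi^2\prod_{\rho}\big(\frac{\phi-\rho}{1-\phi\rho}\big)^2}
\]
of the gain available with a homogeneous population (Theorem~\ref{thm:closed}). The product runs over the retention rates of the groups that respond to rewards, and $F_\infty$ is explicit. The policy is optimal to leading order when some group ignores rewards and the two rewards are close together. The product does not involve group sizes, so a very small group can remove most of the gain.

Our third contribution concerns a decision-maker who does not know which groups will be audited. A policy is fair to all possible groups if and only if the rewards offered to an individual are statistically those of independent draws (Theorem~\ref{thm:normal}). Such a policy can still respond to news. Its gain is $O(\sqrt h)$, where $h$ is the entropy rate of the market (Theorem~\ref{thm:entropy}). In a deterministic seasonal market, a static lottery is therefore optimal within this class, however large the seasons and however long agents remember.

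\paragraph{Structure of the paper.} Section~\ref{sec:rel} reviews related work and Section~\ref{sec:prelim} sets up the model. Sections~\ref{sec:value}, \ref{sec:small} and~\ref{sec:univ} contain the three contributions, in order. The proofs are in the appendix.

\subsection{Related work}\label{sec:rel}

\paragraph{Fair retention.} The closest work is \citet{FH}, from which we take the model, the fairness notion, and the flow-balance identity \eqref{eq:cons}. The static optimality result in their Theorem 3.2 is the one-state case of our Theorem~\ref{thm:criterion}(ii). \citet{AP} study retention of customers with memory, without fairness constraints. \citet{HHP} bound the value of personalization in points-based programs. None of these papers treats a fluctuating market.

\paragraph{Fairness in sequential decisions.} \citet{WBT} impose parity constraints on expected rewards in Markov decision processes, and \citet{CGS} treat parity in online learning by approachability. Recent work studies the long-term price of fair selection \citep{JW} and pricing under a cap on an unfairness index \citep{Chen}. We know of no earlier result on the value of exact parity for a self-selecting population in a changing market.

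\paragraph{Constrained control.} Lagrangian duality and sample-path constraints for Markov decision processes are classical \citep{Altman,RV}. Our repair policy steers a cumulative vector as in \citet{Blackwell}. What is specific here is that the constraints are equalities, so no strictly feasible policy exists; we show that the discrepancy can nonetheless be pushed in every direction in which it can move. Section~\ref{sec:small} uses spectral factorization as in \citet{Whittle}. The link between first-order filters and analytic interpolation is known from spectral estimation \citep{BGL}.

\paragraph{Normal sequences.} Theorem~\ref{thm:normal} is an analogue, with attrition as the selection rule, of the theorem of \citet{Agafonov} that finite-state selection preserves normality; see also \citet{BGP}. Theorem~\ref{thm:entropy} uses a quantitative form of the disjointness of i.i.d.\ and zero-entropy processes \citep{Furstenberg}.

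\section{Preliminaries}\label{sec:prelim}

\paragraph{Technical notation.} The finite set of rewards is $\Xi\subset\mathbb R_+$, and $\Delta$ is the set of lotteries on $\Xi$. We write $e_r$ for the sure reward $r$ and $\hat r(x)$ for the mean of $x\in\Delta$. Functions of rewards are extended multilinearly to lotteries. The lag operator is $\lag u_t=u_{t-1}$. For a power series $p$, $\|p\|_2^2$ is the sum of its squared coefficients.

\subsection{Basic setup}

\paragraph{Agents.} There are $K$ types, and a mass $\lambda_i>0$ of type $i$ joins in each period. An agent who has so far received $r_1,\dots,r_a$ leaves permanently with probability $\ell_i(r_1,\dots,r_a)\in[\lmin,1]$. Here $\lmin>0$, and $\ell_i$ is non-increasing in $r_a$. A type is \emph{memoryless} if $\ell_i$ depends only on $r_a$.

\paragraph{Market.} The market $(S_t)$ is a stationary irreducible Markov chain on a finite set, with transition matrix $P$ and stationary law $\pi$. It may be periodic, which covers seasons. We write $\|f\|_\pi^2=\sum_s\pi_sf(s)^2$. With $N$ agents in state $s$, revenue is $R(s,N)$, which is smooth and concave in $N$. Marginal revenue at headcount $n$ is $m_n(s)=\partial_NR(s,n)$.

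\paragraph{Periods.} In period $t$ new agents join, and the decision-maker observes $S_t$ and picks a lottery $x_t$. Each agent draws a reward from $x_t$ independently, and then stays or leaves. Let $\sigma_{i,a}(r_1,\dots,r_a)=\prod_{k\le a}(1-\ell_i(r_1,\dots,r_k))$, with $\sigma_{i,0}=1$. The mass of type $i$ is
\begin{equation}\label{eq:N}
N_i(t)=\lambda_i\sum_{a\ge0}\sigma_{i,a}(x_{t-a},\dots,x_{t-1}),
\end{equation}
where $(x_t)_{t\le0}$ is a fixed prehistory. For a memoryless type, $N_i(t+1)=\lambda_i+(1-\ell_i(x_t))N_i(t)$. We set $\mathbf N(t)=(N_i(t))_i$ and $N(t)=\sum_iN_i(t)$. The latter lies in $\mathcal I=[\Lambda,\Lambda/\lmin]$, where $\Lambda=\sum_i\lambda_i$.

\paragraph{Objective.} A policy $x$ chooses $x_t$ from $S_1,\dots,S_t$ and an independent random seed. Its value is
\[
v(x)=\liminf_{T\to\infty}\frac1T\,\E\sum_{t\le T}\Pi(t),\qquad \Pi(t)=R(S_t,N(t))-\hat r(x_t)N(t).
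\]
The static policy $x_t\equiv\mu$ has steady-state masses $N_i^\mu$, total $N^\mu$, and value $\bar\Pi(\mu)$. Let $\mu^*$ be a maximizer, $\Vst=\bar\Pi(\mu^*)$, $N_i^*=N_i^{\mu^*}$ and $N^*=N^{\mu^*}$.

\subsection{Fairness}

Over a time interval $I$, type $i$ receives the reward distribution
$\bar x_i(I)=\sum_{t\in I}N_i(t)x_t\big/\sum_{t\in I}N_i(t)$.

\begin{definition}
A policy is \emph{group-fair} if for every $\eta>0$ there is $\tau$ such that, on every sample path, $\|\bar x_i(I)-\bar x_j(I)\|_1<\eta$ for all $i,j$ and all intervals $I$ longer than $\tau$. It is \emph{long-run fair} if $\bar x_i([1,T])-\bar x_j([1,T])\to0$ almost surely for all $i,j$.
\end{definition}
The first notion is Definition 3.1 of \citet{FH}, required path by path. The second is weaker. We let $\Vf$ be the supremum of $v$ over group-fair policies.

\subsection{Discussion of modeling assumptions}

\paragraph{Deterministic population.} As in Section 3 of \citet{FH}, optimality and fairness refer to the deterministic relaxation. Our policies can also be run with Poisson arrivals of rate $\theta\lambda_i$. Given the market and the seed, the headcount is then Poisson with mean $\theta N(t)$. For Lipschitz revenue, normalized profit therefore changes by $O(\theta^{-1/2})$.

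\paragraph{Role of the market.} The market affects revenue but not arrivals or departures. This is the setting of the open question, and it means that any disparity between groups is caused by the policy.

\section{Optimal fair policies}\label{sec:value}

\subsection{The optimal fair profit}

Fix a target lottery $\mu$, and define the \emph{discrepancy} $d_t=\mathbf N(t)\otimes(x_t-\mu)\in\mathbb R^{K\times\Xi}$. If the partial sums of $d_t$ are bounded by a deterministic constant, then $\bar x_i(I)-\mu=O(1/|I|)$ for all $i$, so the policy is group-fair. For $\beta\in\mathbb R^{K\times\Xi}$, consider the unconstrained problem
\[
G_T(\mu,\beta)=\sup_x\E\sum_{t\le T}\big(\Pi(t)+\beta\cdot d_t\big),\qquad g(\mu,\beta)=\lim_{T\to\infty}G_T(\mu,\beta)/T .
\]

\begin{theorem}\label{thm:value}
For agents with arbitrary memory, the limit $g$ exists and
\[
\Vf=\sup_\mu\inf_\beta g(\mu,\beta).
\]
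This value is approached by policies with bounded cumulative discrepancy, and no long-run fair policy exceeds it.
\end{theorem}

The main step converts approximate fairness on average into exact fairness on every path. Define the \emph{imbalance} of a policy by
\[
\imb_\mu(x)=\limsup_{M\to\infty}\ \sup_{t\ge0}\ \frac1M\,\E\Big\|\sum_{s=t+1}^{t+M}d_s\Big\|.
\]

\begin{lemma}[Repair]\label{lem:repair}
For each $\mu$ there is a constant $C_\mu$ with the following property. For every policy $x$ and every $\eta>0$, there is a policy whose cumulative discrepancy is bounded by a deterministic constant and whose value is at least $v(x)-C_\mu\imb_\mu(x)-\eta$. The constant $C_\mu$ depends on $R$ only through bounds on $|R|$ and $|\partial_NR|$ over $\mathcal I$.
\end{lemma}

The idea is as follows. Paying everyone the same reward, drawn afresh from $\mu$ in each period, creates no discrepancy in expectation, yet it moves the composition of the population. One well-timed reward can then push the cumulative discrepancy in a chosen direction.

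\subsection{When dynamic policies outperform static ones}

The function $Pm_n$ is the forecast of next period's marginal revenue.

\begin{theorem}\label{thm:criterion}
Suppose all types are memoryless.
\begin{enumerate}
\item[(i)] If $\mu^*$ is not a sure reward and $Pm_{N^*}$ is not constant, then $\Vf>\Vst$.
\item[(ii)] If $Pm_n$ is constant for every $n\in\mathcal I$, then $\Vf=\Vst$.
\end{enumerate}
\end{theorem}

Consider a two-state market with second eigenvalue $\phi$. Suppose that $\mu^*$ is not a sure reward, and that marginal revenue at $N^*$ differs between the two states. Then $\Vf>\Vst$ if and only if $\phi\ne0$. This answers the question of \citet{FH}.

\section{Structure and value of the optimal policy}\label{sec:small}

We next measure the gain when fluctuations are small. We take two rewards and identify a lottery with the probability $x$ of the higher one. Lotteries may be restricted to a closed interval $X\subseteq[0,1]$. The case $X=[0,1]$ is the original problem. Any other $X$ is the original problem for two rewards that lie closer together, namely the mean rewards at the endpoints of $X$, with the corresponding departure probabilities.

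\begin{assumption}\label{asp}
Types are memoryless. Revenue is $R(N)+\eps\,m(s)N$, where $\sum_s\pi_sm(s)=0$ and $R''<0$ on $\mathcal I$. The maximizer $\mu^*$ of $\bar\Pi$ over $X$ is unique and interior, and $\bar\Pi''(\mu^*)<0$.
\end{assumption}

Let $\kappa=-R''(N^*)$. Under the lottery $\mu^*+u$, type $i$ stays with probability $\rho_i+b_iu$, where $b_i\ge0$. We call the type \emph{responsive} if $b_i>0$. To first order, $N(t+1)-N^*=H(\lag)u_t$, where
\begin{equation}\label{eq:H}
H(z)=\sum_i\frac{N_i^*b_i}{1-\rho_iz}.
\end{equation}

\subsection{General markets}

For $\gamma\in\mathbb R^K$ and $|z|=1$, put
\[
W_\gamma(z)=|H(z)|^2+\sum_i\gamma_ib_i\re\frac{z}{1-\rho_iz}.
\]
If $W_\gamma>0$, the Fej\'er--Riesz theorem gives $W_\gamma=|q_\gamma|^2$ for a real rational function $q_\gamma$ with no zeros or poles in the closed unit disc. For a periodic sequence of lotteries $\mu^*+u_t\in X$, let $\av{\cdot}$ denote the time average and put
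\[
\mathcal L_\gamma(u)=\Big\langle D(N(t))+\frac\kappa2\sum_i\gamma_i\,u_t\frac{N_i(t)}{N_i^*}\Big\rangle,
\qquad D(N)=R(N^*)+R'(N^*)(N-N^*)-R(N).
\]
Let $\mathcal G$ be the set of $\gamma$ such that $\sum_i\gamma_i=0$, $W_\gamma>0$, and $\mathcal L_\gamma(u)\ge0$ for all periodic $u$. These are multipliers that certify static optimality when $\eps=0$. The set $\mathcal G$ is convex, contains $0$, and does not depend on the market. For fixed $\gamma$, the third condition follows from the first two once $X$ is short enough (Lemma~\ref{lem:taylor}).

\begin{theorem}\label{thm:small}
Under Assumption~\ref{asp}, as $\eps\to0$,
\[
\Vf=\Vst+\frac{\Gamma}{2\kappa}\,\eps^2+o(\eps^2),\qquad
\Gamma=\inf_{\gamma\in\mathcal G}\big\|P\,H(P)\,q_\gamma(P)^{-1}m\big\|_\pi^2 .
\]
\end{theorem}

With a single type, fairness is vacuous, $\mathcal G=\{0\}$, and $\Gamma=\|Pm\|_\pi^2$. In general, $\Gamma/\|Pm\|_\pi^2$ is thus the fraction of this benchmark gain that survives fairness.

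\subsection{Low/high markets}

Suppose $Pm=\phi m$ with $|\phi|<1$, as holds in every aperiodic two-state market. Let $\xi_t=m(S_t)-\phi\,m(S_{t-1})$ be the market's \emph{surprise}. Let $\mathcal R$ be the set of values $\rho_i$ of the responsive types, and define
\[
B(z)=z\prod_{\rho\in\mathcal R}\frac{z-\rho}{1-\rho z},\qquad
F_\infty=\frac{(1-\phi^2)H(\phi)^2}{\|H\|_2^2},\qquad
F=\frac{F_\infty}{1-B(\phi)^2}.
\]

\begin{theorem}\label{thm:closed}
Suppose Assumption~\ref{asp} holds and $Pm=\phi m$ with $|\phi|<1$. Let $x_t=\mu^*+\eps w_t$, where $w$ is the stationary solution of
\begin{equation}\label{eq:policy}
w_t=\frac{\phi H(\phi)}{\kappa\|H\|_2^2}\,\xi_t+B(\phi)\,B(\lag)w_t .
\end{equation}
\begin{enumerate}
\item[(i)] Lemma~\ref{lem:repair} turns $x$ into a group-fair policy of value at least $\Vst+\frac{F\|Pm\|_\pi^2}{2\kappa}\eps^2-O(\eps^3)$.
\item[(ii)] If some type is not responsive, there is $\delta>0$ such that, whenever $X\subseteq[\mu^*-\delta,\mu^*+\delta]$,
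\[
\Vf=\Vst+\frac{F\|Pm\|_\pi^2}{2\kappa}\,\eps^2+O(\eps^3).
\]
\end{enumerate}
\end{theorem}

Policy \eqref{eq:policy} pays for the current surprise and adds an echo of past rewards. The echo is shaped so that, to leading order, the current reward is uncorrelated with the size of every group.

\paragraph{Numerical insights.} If one type with retention rate $\rho$ makes up all of the responsive mass, then
\[
F_\infty=1-\Big(\frac{\phi-\rho}{1-\phi\rho}\Big)^2 .
\]
For $\phi=0.99$ and $\rho=0.8$ we get $F\approx0.91$. Adding a vanishingly small responsive group with retention rate $0.95$ lowers $F$ to about $0.26$. Further small groups push $F$ toward $F_\infty\approx0.17$.

\section{Fairness to unknown groups}\label{sec:univ}

A decision-maker may not know which groups an audit will examine. Formula \eqref{eq:N} defines the mass of any hypothetical group under a given policy, so she can ask for fairness to all of them.

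\begin{definition}
A policy is \emph{universally fair} if it is long-run fair for every pair of departure functions that are bounded away from zero and non-increasing in the latest reward. We let $\Vu$ be the supremum of $v$ over such policies.
\end{definition}

Let $\mu_T=\frac1T\sum_{t\le T}x_t$. We call a sequence of lotteries \emph{normal} if, for every $n$,
\[
\frac1T\sum_{t\le T}x_{t+1}\otimes\dots\otimes x_{t+n}-\mu_T^{\otimes n}\to0 .
\]

\begin{theorem}\label{thm:normal}
A policy is universally fair if and only if it is almost surely normal.
\end{theorem}

Normality constrains the rewards but says nothing directly about the market. It nevertheless limits how closely rewards can follow the market. Let $h=-\sum_{s,s'}\pi_sP_{ss'}\ln P_{ss'}$ and $\Omega=\max_{n\in\mathcal I}\max_{s,s'}|m_n(s)-m_n(s')|$.

\begin{theorem}\label{thm:entropy}
For agents with arbitrary memory,
\[
\Vst\le\Vu\le\Vst+\Omega\Lambda\sqrt{h/(8\lmin^3)} .
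\]
The bound holds even if the decision-maker knows the entire future of the market.
\end{theorem}

In particular, the gain is zero in a deterministic cycle, where Theorem~\ref{thm:criterion}(i) gives a strict gain for known groups. The next result locates the boundary. Call a function of the state \emph{seasonal} if it is constant on each cyclic class of $P$.

\begin{proposition}\label{prop:news}
Suppose all types are memoryless.
\begin{enumerate}
\item[(i)] If $\mu^*$ is not a sure reward and $Pm_{N^*}$ is not seasonal, then $\Vu>\Vst$.
\item[(ii)] If $Pm_n$ is seasonal for every $n\in\mathcal I$, then $\Vu=\Vst$.
\item[(iii)] In the setting of Theorem~\ref{thm:closed} with $X$ short enough, $\Vu=\Vst+\frac{F_\infty\|Pm\|_\pi^2}{2\kappa}\eps^2+O(\eps^3)$. Policy \eqref{eq:policy} without its last term attains this value up to $O(\eps^3)$.
\end{enumerate}
\end{proposition}

\section{Conclusion}

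Group fairness does not force static rewards once the market fluctuates. With known groups, a decision-maker can profit from a forecast of marginal revenue, at a price determined by the groups' responses and retention rates. With unknown groups, she can profit only from news. Two limits of our results remain. The closed form $F$ is always achievable, but we prove it optimal only under the conditions of Theorem~\ref{thm:closed}(ii); otherwise the coefficient is the infimum in Theorem~\ref{thm:small}. We have also not treated markets that affect arrivals or departures.

\appendix

\section{Basic facts}\label{app:facts}

Positive constants $C,c$ may change from line to line. They never depend on the policy, the sample path, the horizon, or $\eps\le1$. Let $\mathcal F_t$ be generated by the seed and $S_1,\dots,S_t$.

\paragraph{Forgetting.} By \eqref{eq:N}, two sequences of lotteries satisfy
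$\|\mathbf N(t)-\mathbf N'(t)\|\le C\sum_{k\ge1}(1-\lmin)^k\|x_{t-k}-x'_{t-k}\|$.
Hence, on every interval $I$ and whatever happened before it,
\begin{equation}\label{eq:forget}
\sum_{t\in I}\big(|\Pi(t)-\Pi'(t)|+\|d_t-d'_t\|\big)\le C\Big(1+\sum_{t\in I}\|x_t-x_t'\|\Big).
\end{equation}
In particular, the prehistory affects neither values nor fairness.

\paragraph{Path averages.} Our upper bounds are proved path by path. Choose times $T_k\to\infty$ along which average profit tends to its limit superior. Refine them so that the empirical distribution of every finite window of $(S_t,x_t)$ converges weakly. Write $\av Z$ for the limit of the averages of $Z_t$ along $T_k$, and $\nav Z=\av{Z^2}^{1/2}$. By Fatou's lemma, an almost sure upper bound on $\av\Pi$ also bounds $v$.

Almost surely, the windows of $S$ have their stationary frequencies. The martingale law of large numbers also gives, almost surely,
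\begin{equation}\label{eq:mart}
\av{f(S_{t+k})Z_t}=\av{(P^kf)(S_t)Z_t}\qquad\text{for all $f$ and $k\ge0$,}
\end{equation}
when $Z_t$ is $1$, $N(t+1)$, or a coordinate of $x_{t-j}$ with $j\ge0$. This extends to absolutely summable combinations, whose coefficients may depend on the path.

On a long-run fair path, the $\bar x_i([1,T_k])$ have a common limit $\mu$, so $\av d=0$. For memoryless types, averaging the recursion gives $\lambda_i=\av{N_i\ell_i(x)}=\av{N_i}\ell_i(\mu)$. Therefore
\begin{equation}\label{eq:cons}
\av N=N^\mu,\qquad \av{\hat r(x)N}=\hat r(\mu)N^\mu .
\end{equation}
Whenever \eqref{eq:cons} holds, concavity of revenue gives
\begin{equation}\label{eq:tangent}
\av\Pi\le\bar\Pi(\mu)+\av{m_{N^\mu}(S_t)\,(N(t)-N^\mu)} .
\end{equation}

\paragraph{Perturbations.} Let types be memoryless, and fix $\mu$ and rewards $r<r'$. Put $\rho_i^\mu=1-\ell_i(\mu)$ and $b_i=\ell_i(r)-\ell_i(r')$. If $x_t=\mu+u_t(e_{r'}-e_r)$ for all $t$, the recursion gives
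\begin{equation}\label{eq:y}
N_i(t)=N_i^\mu(1+b_iy_i(t)),\qquad y_i(t)=\sum_{k\ge1}u_{t-k}\prod_{0<j<k}(\rho_i^\mu+b_iu_{t-j}).
\end{equation}
Each factor of the product lies in $[0,1-\lmin]$.

Now let $\mu=\mu^*$, let $r,r'$ lie in its support, and define $H$ by \eqref{eq:H}. Some $b_i$ is positive, since otherwise moving mass from $r'$ to $r$ would raise profit. Thus $\re H>0$ on the closed unit disc, and $H(P)$ is invertible.

Call $w$ a \emph{signal} if $w_t$ is a fixed bounded function of $(S_t,S_{t-1},\dots)$ with mean zero. The seed can simulate the market before time $1$, so $u=\eps w$ defines a policy for small $\eps$. By the mean ergodic theorem, its imbalance is $\|\E d_t\|$. Let $\nu_w$ be the spectral measure of $w$. Expanding \eqref{eq:y},
\begin{align}
N(t+1)-N^*&=\eps H(\lag)w_t+O(\eps^2),\label{eq:lin}\\
\E[u_tN_i(t)]&=\eps^2N_i^*b_i\int\re\frac z{1-\rho_iz}\,d\nu_w+O(\eps^3).\label{eq:imb}
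\end{align}
The imbalance is therefore $O(\eps^2)$. Expanding profit and using the Markov property,
\begin{equation}\label{eq:first}
v(x)=\Vst+\eps\,\E\big[w_t\,(PH(P)m_{N^*})(S_t)\big]+O(\eps^2).
\end{equation}

\section{Optimal fair policies: Proofs}

\subsection{Proof of Theorem~\ref{thm:value}}

Let $G_T(s)$ be the $T$-period value given $S_1=s$, so that $G_T=\sum_s\pi_sG_T(s)$. By \eqref{eq:forget} and the Markov property,
\[
|G_{T+T'}-G_T-G_{T'}|\le C(1+\|\beta\|).
\]
Hence $g$ exists, $|G_T-Tg|\le C(1+\|\beta\|)$, and $g$ is locally Lipschitz. Below, $T$ is coprime to the period of $P$, so that $P^T$ is irreducible.

\emph{Upper bound.} Fix $(\mu,\beta)$ and any policy. Given $\mathcal F_{jT+1}$, the expected sum of $\Pi(t)+\beta\cdot d_t$ over the next block of $T$ periods is at most $G_T(S_{jT+1})+C(1+\|\beta\|)$. Apply the martingale law of large numbers and the ergodic theorem for $P^T$, and let $T\to\infty$. Almost surely,
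\[
\av{\Pi+\beta\cdot d}\le g(\mu,\beta).
\]
By continuity this holds for all $(\mu,\beta)$ simultaneously. On a long-run fair path, some $\mu$ has $\av d=0$. Thus $\av\Pi\le\sup_\mu\inf_\beta g(\mu,\beta)$.

\emph{Lower bound.} Fix $\mu$. The pairs $(\bar p,\bar d)=\frac1T\E\sum_{t\le T}(\Pi(t),d_t)$ attained by policies form a bounded set, which is convex because of the seed. By the minimax theorem,
\[
\sup_{(\bar p,\bar d)}\big(\bar p-C_\mu\|\bar d\|\big)=\min_{\|\beta\|\le C_\mu}G_T(\mu,\beta)/T .
\]
Take a nearly maximizing $T$-period policy and repeat it on consecutive blocks, with independent seeds. If each block is evaluated from the fixed prehistory, the block sums form a stationary ergodic sequence. By \eqref{eq:forget}, the true block sums differ from these by at most $C$. The repeated policy therefore has value at least $\bar p-C/T$ and imbalance at most $\|\bar d\|+C/T$. Applying Lemma~\ref{lem:repair} and letting $T\to\infty$,
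\begin{equation}\label{eq:ball}
\Vf\ge\min_{\|\beta\|\le C_\mu}g(\mu,\beta)\ge\inf_\beta g(\mu,\beta),
\end{equation}
by policies with bounded cumulative discrepancy. \qed

\subsection{Proof of Theorem~\ref{thm:criterion}}

(i) Let $f=H(P)\big(Pm_{N^*}-\sum_s\pi_sm_{N^*}(s)\big)$. This function has mean zero, and it is nonzero because $H(P)$ is invertible. Take the signal $w_t=f(S_t)$. By \eqref{eq:first} and \eqref{eq:imb}, the policy has value $\Vst+\eps\|f\|_\pi^2+O(\eps^2)$ and imbalance $O(\eps^2)$. Apply Lemma~\ref{lem:repair} with $\eta=\eps^2$, and take $\eps$ small.

(ii) By \eqref{eq:mart}, the last term of \eqref{eq:tangent} equals $\av{(Pm_{N^\mu})(S_t)(N(t+1)-N^\mu)}$. If $Pm_{N^\mu}$ is constant, this vanishes by \eqref{eq:cons}. \qed

\subsection{Proof of Lemma~\ref{lem:repair}}

Let $A$ be the support of $\mu$. By \eqref{eq:forget}, we may take the prehistory to be constantly $\mu$.

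\emph{Step 1: restricting to $A$.} Replace $x_t$ by the lottery that redistributes its mass outside $A$ according to $\mu$. For $r\notin A$, the $(1,r)$ entry of $d_t$ is $N_1(t)x_t(r)\ge\lambda_1x_t(r)$. The total mass moved during an interval $I$ is thus at most $C\|\sum_{t\in I}d_t\|$. By \eqref{eq:forget}, the value falls by at most $C\imb_\mu(x)$, and the new imbalance is at most $C\imb_\mu(x)$. We may therefore assume that all lotteries are supported on $A$. If $|A|=1$, the policy is now static and we are done.

\emph{Step 2: steering.} For an infinite past $\omega$ of sure rewards in $A$, let $\mathbf N(\omega)$ be the resulting population. It is continuous in $\omega$. Let
\[
U=\operatorname{span}\{\mathbf N(\omega)\otimes(e_r-\mu):\ \omega\in A^{\mathbb N},\ r\in A\}.
\]
By multilinearity, $d_t\in U$ always. For a unit vector $\zeta\in U$, put
\[
\psi(\zeta,\omega)=\min_{r\in A}\zeta\cdot\big(\mathbf N(\omega)\otimes(e_r-\mu)\big).
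\]
The terms of this minimum have $\mu$-average zero. So $\psi\le0$, with equality only if all of them vanish. Since $\zeta\in U$, equality cannot hold for every $\omega$. The law of an i.i.d.\ past drawn from $\mu$ has full support, so $\E\psi(\zeta,\omega)<0$ under that law. By compactness, $\E\psi(\zeta,\omega)\le-2c_0$ for some $c_0>0$ and all $\zeta$.

Start from any past. Pay $k-1$ sure rewards drawn i.i.d.\ from $\mu$, and then the reward that minimizes $\zeta\cdot d_t$. The first $k-1$ periods contribute zero to $\E\,\zeta\cdot\sum d_t$. By forgetting, the last contributes at most $-c_0$ once $k$ is a large enough constant. Some deterministic sequence of $k$ rewards does at least as well as this expectation.

Now concatenate such sequences, and put $c_1=c_0/k$. For every multiple $M$ of $k$, every past and every $\zeta$, some sequence of $M$ rewards gives $\zeta\cdot\sum d_t\le-c_1M$.

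\emph{Step 3: the policy.} Let $C_1\ge c_1$ bound $\|d_t\|$. Divide time into epochs of length $M$, and let $Z$ be the cumulative discrepancy at the start of an epoch. If $\|Z\|\le C_1^2M/c_1$, play the lotteries that $x$ would play. Otherwise \emph{repair}: play the sequence of Step 2 for $\zeta=Z/\|Z\|$. After a repair epoch, the new cumulative discrepancy $Z'$ satisfies
\[
\|Z'\|^2\le\|Z\|^2-2c_1M\|Z\|+C_1^2M^2\le\big(\|Z\|-c_1M/2\big)^2 .
\]
A repair thus lowers $\|Z\|$ by at least $c_1M/2$. It follows that the cumulative discrepancy never exceeds $C_1^2M/c_1+2C_1M$.

Let $Z_j$ be the discrepancy that $x$ itself accumulates in epoch $j$. By \eqref{eq:forget}, an epoch $j$ without repair raises $\|Z\|$ by at most $\|Z_j\|+C$. The number of repairs among the first $J$ epochs is therefore at most
\[
\frac2{c_1M}\sum_{j\le J}(\|Z_j\|+C).
\]
Relative to $x$, a repair epoch loses at most $CM$ in profit, and any other epoch loses at most $C$. The expected loss per period is at most $C(1+\sup_j\E\|Z_j\|)/M$. For large $M$, this is at most $C\imb_\mu(x)+\eta$. \qed

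\section{Structure and value of the optimal policy: Proofs}

For $x_t=\mu+u_t\in X$ and $\sum_i\gamma_i=0$, define
\[
\mathcal L^\mu_\gamma(u)=\Big\langle D^\mu(N(t))+\frac\kappa2\sum_i\gamma_ib_iu_ty_i(t)\Big\rangle,\qquad
Q_\gamma(u)=\frac\kappa2\int W_\gamma\,d\nu_u .
\]
Here $D^\mu$ is $D$ with $N^\mu$ in place of $N^*$, $y_i$ is as in \eqref{eq:y}, and $\nu_u$ has Fourier coefficients $\av{u_tu_{t+k}}$. Note that $\mathcal L_\gamma^{\mu^*}=\mathcal L_\gamma$.

If $\gamma\in\mathcal G$, then $\mathcal L_\gamma(u)\ge0$ also for non-periodic $u$. Indeed, repeating the first $T_k$ terms periodically changes the average over $T_k$ periods by $O(1/T_k)$.

We use two lemmas, proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:taylor}
Fix $\gamma$ with $\sum_i\gamma_i=0$, and let $\mathcal E^\mu=\mathcal L_\gamma^\mu-Q_\gamma$. If $\mu\in X$, $\mu+u_t\in X$ and $\mu^*+u'_t\in X$ for all $t$, then
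\[
|\mathcal E^\mu(u)-\mathcal E^{\mu^*}(u')|\le C\Big(|\mu-\mu^*|+\sup_t|u_t-u_t'|\Big)\big(|\mu-\mu^*|^2+\nav u^2+\nav{u'}^2\big).
\]
In particular, if $W_\gamma>0$, then $\gamma\in\mathcal G$ whenever $X$ is short enough.
\end{lemma}

\begin{lemma}\label{lem:inverse}
If $\mu\in X$ and $x_t=\mu+u_t\in X$, then $\nav u\le C\nav{N-N^\mu}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:small}}

For a signal $w$, put
\[
\Phi_\gamma(w)=\E[m(S_{t+1})H(\lag)w_t]-\frac\kappa2\int W_\gamma\,d\nu_w .
\]
When $W_\gamma>0$, write $q=q_\gamma$ and $f_\gamma=PH(P)q(P)^{-1}m$. Factoring $H=(H/q)\,q$ and using the Markov property,
\begin{equation}\label{eq:Phi}
\Phi_\gamma(w)=\E\big[f_\gamma(S_t)\,q(\lag)w_t\big]-\frac\kappa2\E\big[(q(\lag)w_t)^2\big].
\end{equation}
The maximum of $\Phi_\gamma$ is therefore $\|f_\gamma\|_\pi^2/2\kappa$. It is attained by $w^\gamma_t=\kappa^{-1}q(\lag)^{-1}f_\gamma(S_t)$.

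\emph{Lower bound.} By \eqref{eq:ball}, $\Vf\ge g(\mu^*,\beta^\eps)$ for multipliers $\beta^\eps$ that are bounded uniformly in $\eps$. Let $x_t=\mu^*+u_t$. Both $\beta^\eps\cdot d_t$ and $(\hat r(x_t)-\hat r(\mu^*))N(t)$ are linear combinations of the terms $u_tN_i(t)$. The recursion also gives $(1-\rho_i)\av{N_i-N_i^*}=b_i\av{uN_i}$. Collecting these terms, we obtain bounded vectors $\gamma^\eps\in\mathbb R^K$ such that
\begin{equation}\label{eq:lagr}
\Vf\ge\Vst+\eps\av{m(S_t)(N(t)-N^*)}-\mathcal L_{\gamma^\eps}(u)
\end{equation}
for every feasible $u$ that is periodic or a multiple of a signal. In the latter case, averages are expectations.

Take a sequence $\eps\to0$ that attains $\liminf(\Vf-\Vst)/\eps^2$ and along which $\gamma^\eps\to\gamma$. If $\mathcal L_\gamma(u)<0$ for some periodic $u$, then \eqref{eq:lagr} makes this limit infinite, and there is nothing to prove. So assume that $\mathcal L_\gamma\ge0$ on periodic sequences. Small constants $u$ of either sign show that $\sum_i\gamma_i=0$. Small sinusoids of rational frequency, together with Lemma~\ref{lem:taylor}, show that $W_\gamma\ge0$. Since $\mathcal L_0\ge0$ and $W_0>0$, we get $(1-\alpha)\gamma\in\mathcal G$ for all $\alpha\in(0,1)$.

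Substitute $u=\eps w$ in \eqref{eq:lagr}. By \eqref{eq:lin} and \eqref{eq:imb}, the limit inferior is at least $\Phi_\gamma(w)$ for every signal $w$. For $w=w^{(1-\alpha)\gamma}$,
\[
(1-\alpha)\Phi_\gamma(w)=\Phi_{(1-\alpha)\gamma}(w)-\alpha\Phi_0(w)\ge\frac{\Gamma-\alpha\|Pm\|_\pi^2}{2\kappa}.
\]
Letting $\alpha\to0$ gives the lower bound.

\emph{Upper bound.} Fix $\gamma\in\mathcal G$, and write $f=f_\gamma$ and $w=w^\gamma$. We prove that
\begin{equation}\label{eq:ub}
\Vf\le\Vst+\eps^2\|f\|_\pi^2/2\kappa+O(\eps^3).
\end{equation}
Consider a long-run fair path with common limit $\mu$. We may assume that $\av\Pi\ge\Vst$. Put $u_t=x_t-\mu$ and $n_t=N(t)-N^\mu$. By \eqref{eq:cons},
\[
\av\Pi=\bar\Pi(\mu)+\eps\av{m(S_t)n_t}-\av{D^\mu(N)}.
\]
By Assumption~\ref{asp}, $D^\mu(N(t))\ge cn_t^2$ and $\bar\Pi(\mu)\le\Vst-c(\mu-\mu^*)^2$. It follows that $\nav n$ and $|\mu-\mu^*|$ are $O(\eps)$. By Lemma~\ref{lem:inverse}, so is $\nav u$.

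Fairness gives $\av u+b_i\av{uy_i}=0$ for all $i$. Since $\sum_i\gamma_i=0$, we get $\av{D^\mu(N)}=\mathcal L_\gamma^\mu(u)$. By \eqref{eq:y}, the average of $|n_{t+1}-H(\lag)u_t|$ is at most $C(\nav u^2+|\mu-\mu^*|\nav u)=O(\eps^2)$. Using \eqref{eq:mart} as in \eqref{eq:Phi},
\begin{equation}\label{eq:ub1}
\av\Pi\le\Vst+\eps\av{f(S_t)\,q(\lag)u_t}-\mathcal L_\gamma^\mu(u)+O(\eps^3).
\end{equation}

Let $u'_t$ be the point of $X-\mu^*$ nearest to $u_t-\eps w_t$. Then $\sup_t|u_t-u_t'|$ and $\nav{u'}$ are $O(\eps)$. Because $\mu^*$ is interior, the projection acts only when $|u_t|\ge c$, and it moves the point by $O(\eps)$. Hence $|u'_t-(u_t-\eps w_t)|\le C\eps|u_t|$, which gives
\[
Q_\gamma(u')=Q_\gamma(u-\eps w)+O(\eps^3).
\]
Now apply Lemma~\ref{lem:taylor}, and then $\mathcal L_\gamma(u')\ge0$:
\begin{align*}
\mathcal L^\mu_\gamma(u)&=Q_\gamma(u)+\mathcal L_\gamma(u')-Q_\gamma(u')+O(\eps^3)\\
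&\ge Q_\gamma(u)-Q_\gamma(u-\eps w)-O(\eps^3)\\
&=\eps\av{f(S_t)\,q(\lag)u_t}-\eps^2\|f\|_\pi^2/2\kappa-O(\eps^3).
\end{align*}
The last line uses $Q_\gamma(u)=\frac\kappa2\nav{q(\lag)u}^2$ and $q(\lag)w_t=f(S_t)/\kappa$. Together with \eqref{eq:ub1}, this proves \eqref{eq:ub}. Taking the infimum over $\gamma\in\mathcal G$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:closed}}

A responsive type has $\rho_i\ge b_i\mu^*>0$, so $\mathcal R\subset(0,1)$. Let $\mathcal K$ be the real span of $1$ and the functions $1/(1-\rho z)$ for $\rho\in\mathcal R$. It contains $H$ and each $z/(1-\rho z)$.

We use two standard facts about the real Hardy space of the disc. First, $\mathcal K$ is the orthogonal complement of the multiples of $B$. Second, its reproducing kernel at $\phi$ is
\[
k(z)=\frac{1-B(\phi)B(z)}{1-\phi z},\qquad \|k\|_2^2=k(\phi)=\frac{1-B(\phi)^2}{1-\phi^2}.
\]
Since $|B(\phi)|<1$, $k$ has no zeros in the closed disc. Put $q=\|H\|_2\,k/\|k\|_2$. Then
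\[
f=PH(P)q(P)^{-1}m=\frac{\phi H(\phi)}{q(\phi)}\,m\qquad\text{satisfies}\qquad \|f\|_\pi^2=F\|Pm\|_\pi^2 .
\]
For $|z|=1$ and $\rho,\rho'\in\mathcal R\cup\{0\}$,
\[
\frac1{(1-\rho z)(1-\rho'\bar z)}=\frac1{1-\rho\rho'}\Big(1+\frac{\rho z}{1-\rho z}+\frac{\rho'\bar z}{1-\rho'\bar z}\Big).
\]
So for every $p\in\mathcal K$, $|p|^2-\|p\|_2^2$ is a linear combination of the functions $\re\frac z{1-\rho z}$. As $\|q\|_2=\|H\|_2$, there are real numbers $c_\rho$ with
\begin{equation}\label{eq:span}
|q|^2=|H|^2+\sum_{\rho\in\mathcal R}c_\rho\re\frac z{1-\rho z}.
\end{equation}

(i) Since $\xi_t=(1-\phi\lag)m(S_t)$, the solution of \eqref{eq:policy} is $w_t=\kappa^{-1}q(\lag)^{-1}f(S_t)$. The $\xi_t$ are uncorrelated. With $a=B(\phi)$, the density of $\nu_w$ is thus proportional to
\[
\frac{1-a^2}{|1-aB|^2}=1+\sum_{j\ge1}a^j(B^j+\bar B^j).
\]
The function $z/(1-\rho z)$ integrates to zero against $1$ and $B^j$, because it is analytic and vanishes at $0$. It integrates to zero against $\bar B^j$, because it lies in $\mathcal K$. Hence
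\[
\int\frac z{1-\rho z}\,d\nu_w=0\qquad\text{for all }\rho\in\mathcal R .
\]
By \eqref{eq:imb}, each $\E[u_tN_i(t)]$ is $O(\eps^3)$, and so is the imbalance. Expanding profit as for \eqref{eq:lagr}, the value is $\Vst+\eps^2\Phi_0(w)+O(\eps^3)$. By \eqref{eq:span}, $\int|H|^2d\nu_w=\int|q|^2d\nu_w$. The computation \eqref{eq:Phi} then gives $\Phi_0(w)=\|f\|_\pi^2/2\kappa$. Apply Lemma~\ref{lem:repair} with $\eta=\eps^3$.

(ii) For each $\rho\in\mathcal R$, pick one responsive type $i$ with $\rho_i=\rho$, and set $\gamma_i=c_\rho/b_i$. Choose the coordinate of one non-responsive type so that $\sum_i\gamma_i=0$, and set all others to zero. By \eqref{eq:span}, $W_\gamma=|q|^2>0$. By Lemma~\ref{lem:taylor}, $\gamma\in\mathcal G$ when $X$ is short. Then \eqref{eq:ub} matches the bound in (i). \qed

\subsection{Auxiliary lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
Let $\tilde y_i(t)=\sum_{k\ge1}\rho_i^{k-1}u_{t-k}$. Then $Q_\gamma(u)$ is the average of
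\[
\frac\kappa2\Big[\Big(\sum_iN_i^*b_i\tilde y_i(t)\Big)^2+\sum_i\gamma_ib_iu_t\tilde y_i(t)\Big].
\]
This is the second-order Taylor polynomial, at $(\mu,u)=(\mu^*,0)$, of the integrand of $\mathcal L^\mu_\gamma$. Thus $\mathcal E^\mu(u)$ is the average of a function $\Psi(\mu,u_t,u_{t-1},\dots)$ whose derivatives of order at most two vanish at $(\mu^*,0)$.

The feasible set of pairs $(\mu,u)$ is convex. By \eqref{eq:y}, on this set each third-order partial derivative of $\Psi$ is at most $C\vartheta^k$ in absolute value, where $k$ is the largest lag involved and $\vartheta<1$. Apply Taylor's theorem to the gradient of $\Psi$. Its $\ell^1$ norm is at most
\[
C\Big(|\mu-\mu^*|^2+\sum_{k\ge0}(k+1)^2\vartheta^ku_{t-k}^2\Big).
\]
Integrating along the segment from $(\mu^*,u')$ to $(\mu,u)$, and averaging over $t$, proves the inequality.

For the last claim, take $\mu=\mu^*$ and $u'=0$. Then
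$\mathcal L_\gamma(u)\ge\big(\frac\kappa2\min W_\gamma-C\sup_t|u_t|\big)\nav u^2$,
and $C$ does not grow as $X$ shrinks.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inverse}]
Let $n_i(t)=N_i(t)-N_i^\mu$ and $n_t=\sum_in_i(t)$. Then
\begin{equation}\label{eq:dev}
n_i(t+1)=\rho_i^\mu n_i(t)+b_iN_i(t)u_t .
\end{equation}
Let $a^+_t$ and $a^-_t$ be the sums of the positive and of the negative parts of the $n_i(t)$, and put $a_t=\min(a_t^+,a_t^-)$. If $u_t\ge0$, then $a^-_{t+1}\le(1-\lmin)a_t^-$. If $u_t\le0$, the same holds for $a^+$. In both cases
\[
a_{t+1}\le(1-\lmin)\max(a_t^+,a_t^-)=(1-\lmin)(a_t+|n_t|),
\]
so $\nav a\le C\nav n$. Finally, summing \eqref{eq:dev} over $i$ gives
\[
|u_t|\sum_ib_i\lambda_i\le|n_{t+1}|+\sum_i|n_i(t)|=|n_{t+1}|+|n_t|+2a_t . \qedhere
\]
\end{proof}

\section{Fairness to unknown groups: Proofs}

\subsection{Proof of Theorem~\ref{thm:normal}}

Consider a normal sequence and any group $i$. The series \eqref{eq:N} converges uniformly, and its terms are multilinear in the lotteries. Hence
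\begin{equation}\label{eq:normalavg}
\frac1T\sum_{t\le T}N_i(t)\,x_t-N_i^{\mu_T}\mu_T\to0 .
\end{equation}
Summing the coordinates gives $\frac1T\sum_{t\le T}N_i(t)-N_i^{\mu_T}\to0$. So $\bar x_i([1,T])-\mu_T\to0$ for every group.

Conversely, suppose the policy is universally fair. The group that always leaves after one period receives $\mu_T$. Let $\mathcal Z$ be the set of functions $r\mapsto\frac12\mathbf 1\{r\ge r'\}$ for $r'\in\Xi$. They are non-decreasing and span $\mathbb R^\Xi$.

For $z_1,\dots,z_n\in\mathcal Z$, consider the group that stays after its $k$th reward $r_k$ with probability $z_k(r_k)$ if $k\le n$, and leaves after reward $n+1$. With unit arrivals, its mass is
\[
N'(t)=\sum_{a=0}^n\ \prod_{k=1}^az_k(x_{t-a+k-1}).
\]
There are countably many such groups. So almost surely $\frac1T\sum_{t\le T}N'(t)(x_t-\mu_T)\to0$ for all of them. Subtracting the relation for $z_1,\dots,z_{n-1}$ isolates the term $a=n$. Since $\mathcal Z$ spans $\mathbb R^\Xi$,
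\[
\frac1T\sum_{t\le T}x_{t-n}\otimes\dots\otimes x_{t-1}\otimes(x_t-\mu_T)\to0 .
\]
Normality follows by induction on $n$. \qed

\subsection{Proof of Theorem~\ref{thm:entropy}}

Static policies are universally fair, which gives the first inequality. For the second, consider a normal path and let $\mu=\av x$. By \eqref{eq:normalavg}, identities \eqref{eq:cons} hold, and hence so does \eqref{eq:tangent}. Define a stationary process $(\tilde S_t,Y_t)$ by
\[
\Pr\big(\tilde S_k=s_k,\ Y_k=r_k\text{ for }1\le k\le n\big)=\Big\langle\prod_{k=1}^n\mathbf 1\{S_{t+k}=s_k\}\,x_{t+k}(r_k)\Big\rangle .
\]
Then $\tilde S$ has the law of the market. By normality, $Y$ is i.i.d.\ with law $\mu$. By \eqref{eq:N}, the last term of \eqref{eq:tangent} equals
\begin{equation}\label{eq:cov}
\sum_i\lambda_i\sum_{a\ge1}\operatorname{Cov}\big(m_{N^\mu}(\tilde S_{a+1}),\ \sigma_{i,a}(Y_1,\dots,Y_a)\big).
\end{equation}
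Split $Y_1,\dots,Y_{ja}$ into $j$ independent blocks of length $a$. Mutual information is superadditive over independent blocks, so
\[
j\,I(Y_1,\dots,Y_a;\tilde S_{a+1})\le I(Y_1,\dots,Y_{ja};\tilde S_1,\dots,\tilde S_{ja+1})\le\operatorname{Ent}(\pi)+jah ,
\]
where $\operatorname{Ent}$ is Shannon entropy. Letting $j\to\infty$ gives $I(Y_1,\dots,Y_a;\tilde S_{a+1})\le ah$.

The two variables in each covariance take values in intervals of length $\Omega$ and $(1-\lmin)^a$. Center them at the midpoints of these intervals and apply Pinsker's inequality. The covariance is at most $\frac14\Omega(1-\lmin)^a\sqrt{2ah}$. By Cauchy--Schwarz, $\sum_a(1-\lmin)^a\sqrt a\le\lmin^{-3/2}$, which gives the stated bound. The argument never used that the policy is non-anticipating. \qed

\subsection{Proof of Proposition~\ref{prop:news}}

(i) For $k\ge0$, let $f_k=P^{k+1}H(P)m_{N^*}$, and take the signal
\[
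w_t=f_k(S_{t-k})-(Pf_k)(S_{t-k-1}).
\]
The mass $N'(t)$ of any group depends only on the market up to time $t-k-1$. So $\sum_tN'(t)w_t$ is a martingale with bounded increments, and the policy $u=\eps w$ is universally fair.

By \eqref{eq:first}, its value is $\Vst+\eps(\|f_k\|_\pi^2-\|f_{k+1}\|_\pi^2)+O(\eps^2)$. These coefficients of $\eps$ sum over $k$ to $\|f_0\|_\pi^2-\|\bar f_0\|_\pi^2$, where $\bar f_0$ is the conditional expectation of $f_0$ given the cyclic class. If none of them is positive, then $f_0$ is seasonal. Since $H(P)^{-1}$ is a convergent power series in $P$, $Pm_{N^*}=H(P)^{-1}f_0$ would then be seasonal too. So some coefficient is positive, and a small $\eps$ gives a strict gain.

(ii) By \eqref{eq:mart}, we may replace $m_{N^\mu}(S_t)$ in \eqref{eq:tangent} by $(Pm_{N^\mu})(S_{t-1})$. This is a function of the cyclic class of $S_t$. The sequence of classes is a Markov chain with entropy rate zero. Applying the bound on \eqref{eq:cov} to that chain shows that the term vanishes.

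(iii) Let $w_t=\frac{\phi H(\phi)}{\kappa\|H\|_2^2}\xi_t$. This is a martingale difference, so the policy is universally fair and $\E[u_tN_i(t)]=0$ for all $i$. Its value is $\Vst+\eps^2\Phi_0(w)+O(\eps^3)$. Using $\E[m(S_t)\xi_t]=\E\xi_t^2=(1-\phi^2)\|m\|_\pi^2$, we find $\Phi_0(w)=F_\infty\|Pm\|_\pi^2/2\kappa$.

For the upper bound, let $q(z)=\|H\|_2\sqrt{1-\phi^2}/(1-\phi z)$. Then $\|q\|_2=\|H\|_2$ and $\|PH(P)q(P)^{-1}m\|_\pi^2=F_\infty\|Pm\|_\pi^2$. On a normal path, $\av{u_tu_{t+k}}=0$ for all $k\ge1$, so $\nav{q(\lag)u}=\nav{H(\lag)u}$.

In the definition of $\mathcal L^\mu_\gamma$, replace the sum over $i$ by $(q(\lag)u_t)^2-(H(\lag)u_t)^2$. This term is exactly quadratic, and its average is zero on a normal path. The resulting functional has quadratic part $\frac\kappa2\nav{q(\lag)u}^2$. It satisfies the estimate of Lemma~\ref{lem:taylor}, and is therefore non-negative at $\mu^*$ when $X$ is short. The proof of \eqref{eq:ub} uses only these properties, and gives the matching bound. \qed

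\end{document}
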